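\documentclass[reqno,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbN}{{\mathbb{N}}}
\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\bbD}{{\mathbb{D}}}
\newcommand{\bbT}{{\mathbb{T}}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calB}{{\mathcal B}}
\newcommand{\calG}{{\mathcal G}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\calK}{{\mathcal K}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\calN}{{\mathcal N}}
\newcommand{\calP}{{\mathcal P}}
\newcommand{\calU}{{\mathcal U}}
\newcommand{\calV}{{\mathcal V}}
\newcommand{\ol}{\overline}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dft}{def}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
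\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Nonlinear Transformations of Herglotz Functions]{On Nonlinear
Transformations of Matrix-Valued Herglotz Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 30E20, 47A10; Secondary 32M15, 47A56.}

\begin{abstract}
We determine how an arbitrary analytic map $\Phi$ between matrix upper
half-planes acts on the multiplicity of the absolutely continuous spectrum
of a Herglotz matrix $M$. This extends the invariance theorem of Gesztesy
and Tsekanovskii for linear fractional maps. There is a sequence
$\rho_\Phi$ such that, where $M$ has multiplicity $r\geq 1$, the
multiplicity of $\Phi(M)$ is at most $\rho_\Phi(r)$, with equality for
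almost every member of the linear fractional orbit of $M$. The sequences
that occur are precisely the nondecreasing concave sequences of
nonnegative integers.

We also prove a converse of the invariance theorem, with no assumption of
locality. For $n\geq 2$, an analytic transformation of $n\times n$ Herglotz
matrices preserves absolutely continuous multiplicities if and only if, up
to transposition, it is linear fractional with a $z$-dependent coefficient
matrix that is $J$-unitary almost everywhere on the real axis.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Self-adjoint Hamiltonian systems, finite-rank perturbations, and
self-adjoint extensions with finite deficiency indices all store their
spectral data in a Herglotz matrix, that is, in an analytic function
$M:\bbC_+\to M_n(\bbC)$ with $\Im(M(z))\geq 0$. Such a function has the
representation
\begin{equation}\label{1.1}
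M(z)=\Re(M(i))+Dz+\int_\bbR d\Omega(\lambda)
\big((\lambda-z)^{-1}-\lambda(1+\lambda^2)^{-1}\big),\quad D\geq0,
\end{equation}
and the absolutely continuous ({\it ac}) part of the matrix measure $\Omega$
has density $\pi^{-1}\Im(M(\lambda+i0))$. The {\it ac} multiplicity function
is therefore
\begin{equation}\label{1.2}
N_M(\lambda)=\rank(\Im(M(\lambda+i0)))\quad\text{for a.e. }\lambda\in\bbR,
\end{equation}
and $\{N_M\geq1\}$ is a minimal support of $\Omega_{ac}$. We write $\calN_n$
for the class of $n\times n$ Herglotz matrices, and $\calN_n^+$ for those
with values in the matrix half-plane
$\calH_n=\{W\in M_n(\bbC)\,|\,\Im(W)>0\}$.

A change of self-adjoint boundary conditions replaces $M$ by $M_A=A[M]$,
where
\begin{align}
&A[W]=(A_{2,1}+A_{2,2}W)(A_{1,1}+A_{1,2}W)^{-1},\label{1.3}\\
&A\in\calA_{2n}=\{A\in M_{2n}(\bbC)\,|\,A^*J_{2n}A=J_{2n}\},\quad
J_{2n}=\begin{pmatrix}0&-I_n\\ I_n&0\end{pmatrix}.\nonumber
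\end{align}
Extending the scalar theory of Aronszajn \cite{Ar57} and Donoghue
\cite{Do65}, Gesztesy and Tsekanovskii \cite[Theorem~6.6]{GT00} proved that
\begin{equation}\label{1.4}
N_{M_A}=N_M\ \text{ a.e.},\quad A\in\calA_{2n},
\end{equation}
and that discreteness of $\Omega$ is likewise independent of $A$. Subsequent
work has treated operator-valued functions \cite{GKMT}, \cite{MN11} and the
singular part of $\Omega$ \cite{LMT}, \cite{LST}, \cite{LT}, \cite{LTV}. In
these invariance and singularity theorems the transformation remains
linear fractional.

Here we remove that restriction. Let $\Phi:\calH_n\to M_m(\bbC)$ be any
analytic map with $\Im(\Phi)\geq0$, so that $\Phi(M)\in\calN_m$ for
$M\in\calN_n^+$. Examples are the logarithm, Schur complements, and maps
expressing the Weyl matrix of several coupled copies of a system in terms
of that of one copy. We attach to $\Phi$ integers
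$\rho_\Phi(0),\dots,\rho_\Phi(n)$ such that for every $M\in\calN_n^+$,
\begin{align}
N_{\Phi(M_A)}&\leq\rho_\Phi(\max\{N_M,1\})\ \text{ a.e.}
&&\text{for every }A\in\calA_{2n},\label{1.5}\\
N_{\Phi(M_A)}&=\rho_\Phi(N_M)\ \text{ a.e. on }\{N_M\geq1\}
&&\text{for a.e. }A\in\calA_{2n}.\label{1.6}
\end{align}
No boundary regularity of $\Phi$ is assumed, and the exceptional set of Haar
measure zero in \eqref{1.6} cannot be omitted. The sequences $\rho_\Phi$ are
exactly the nondecreasing concave sequences of nonnegative integers. In
particular $\rho_\Phi(r)\geq r\rho_\Phi(n)/n$, and we find all cases of
equality. For self-maps of $\calH_n$, $n\geq2$, this gives an alternative:
either $\Phi$ is $A[W]$ or $A[W^t]$, where $t$ denotes transposition, or
$\rho_\Phi(r)>r$ for all $0<r<n$.

Our second principal result shows how far \eqref{1.4} itself extends. We
admit all transformations $T$ for which $T(M)$ depends analytically on $M$.
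The value $T(M)(z)$ may involve the whole function $M$, and not only $M(z)$.
For $n\geq2$ we prove that such a $T:\calN_n^+\to\calN_n$ satisfies
$N_{T(M)}=N_M$ for all $M$ if and only if
\begin{equation}\label{1.7}
T(M)(z)=A(z)[M(z)]\quad\text{or}\quad T(M)(z)=A(z)[M(z)^t],
\end{equation}
with $A(z)$ of bounded type and $A(\lambda+i0)\in\calA_{2n}$ a.e. These are
the transformations familiar from the theory of $J$-inner matrix functions
\cite{AD08}. Their sufficiency follows from the computation behind
\eqref{1.4}; the new assertion is necessity. We obtain the corresponding
classification for targets of any size and for $N_{T(M)}=kN_M$.

The method owes much to the study of proper holomorphic maps between bounded
symmetric domains. Rigidity of proper maps in rank at least two was proved
by Tumanov and Khenkin \cite{TK82} and Tsai \cite{Ts93}. The passage from a
map to its radial limits on boundary faces, and the rationality of the
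induced map of flag manifolds, are ideas of Mok and Tsai \cite{MT92}. Kim,
Mok, and Seo \cite{KMS25} use the resulting ranks of faces to classify proper
maps with small rank difference. Our maps need not be proper, and we have to
control their boundary values along each individual Herglotz matrix.

The paper is arranged as follows. Section~\ref{s2} collects the classical
facts we need. Section~\ref{s3} constructs $\rho_\Phi$ and establishes its
properties in the matrix ball. Section~\ref{s4} contains the support
theorems, in particular \eqref{1.5} and \eqref{1.6} in Theorem~\ref{t4.2},
and identifies the maps that preserve discreteness. The converse of
\eqref{1.4} is Theorem~\ref{t5.2} in Section~\ref{s5}. Appendix~\ref{A}
proves an elementary rationality criterion, which takes the place of the
extension theorem in \cite{MT92}.

\section{Basic Facts on Contractive Matrix Functions}\label{s2}

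This section transfers the problem to the unit disk and fixes our notation.
None of its statements is new.

Let $\bbD$ be the open unit disk, $\bbT=\partial\bbD$, and let $\calB_n$ be
the open unit ball of $M_n(\bbC)$ in the operator norm. We denote by
$\calG(c)=\{(x,cx)\,|\,x\in\bbC^n\}$ the graph of $c\in M_n(\bbC)$. Formula
\eqref{1.3} says that $\calG(A[W])=A\,\calG(W)$, and we use this notation for
any invertible $A$ for which the right-hand side is a graph. For
$c\in\ol\calB_n$ put
\[
\calK(c)=\ker(I_n-c^*c)=\{x\,|\,\|cx\|=\|x\|\},\quad
\dft(c)=n-\dim\calK(c).
\]
Thus $\dft(c)$ is the rank on $\calG(c)$ of the Hermitian form
$j_{2n}=\diag(I_n,-I_n)$, which is nonnegative there. The group $U(n,n)$ of
this form acts continuously on $\ol\calB_n$ by $c\mapsto\beta[c]$ and
preserves $\dft$. It is transitive on $\calB_n$, and the stabilizer of $0$
acts by $c\mapsto UcV$ with $U,V\in U(n)$.

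The Cayley transform is
\[
C[W]=(W-i)(W+i)^{-1},\quad
C=\begin{pmatrix}iI_n&I_n\\-iI_n&I_n\end{pmatrix},\quad C^*j_{2n}C=2iJ_{2n}.
\]
It maps $\calH_n$ onto $\calB_n$. Moreover, $C\calA_{2n}C^{-1}=U(n,n)$, and
$\dft(C[W])=\rank(\Im(W))$ if $\Im(W)\geq0$. To $M\in\calN_n$ we associate
the contractive function $b(\zeta)=C[M(z)]$, $\zeta=(z-i)/(z+i)$. Since
nontangential limits exist a.e.,
\begin{equation}\label{2.1}
N_M(\lambda)=\dft(b(\xi)),\quad \xi=(\lambda-i)/(\lambda+i),
\quad\text{for a.e. }\lambda\in\bbR.
\end{equation}

Boundary values will always be radial limits. In particular, if $\phi$ is
defined on $\calB_n$ and $\|c\|=1$, then $\phi(c)$ means
$\lim_{s\uparrow1}\phi(sc)$. If $f$ is bounded and analytic on
$\bbD\times D$, with $D$ a domain in some $\bbC^\nu$, then by the theorems of
Fatou and Vitali the limit $f_\xi=\lim_{s\uparrow1}f(s\xi,\cdot)$ exists
locally uniformly on $D$ for a.e.\ $\xi\in\bbT$.

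Groups carry Haar measure. The sets to which we apply Fubini's theorem are
defined by limits of continuous functions and by rank conditions, and hence
are Borel. We shall use that a nonzero real-analytic function on a connected
manifold is nonzero a.e. We shall also use that a complex-analytic function
near $I_n$ which vanishes on $U(n)$ vanishes near $I_n$, since the
skew-Hermitian matrices span $M_n(\bbC)$ over $\bbC$.

\begin{lemma}\label{l2.1}
Let $f:D\to\ol\calB_m$ be analytic on a domain $D$. Then $\calK(f(y))$, and
the restriction of $f(y)$ to this subspace, are independent of $y\in D$.
Consequently $f=U(\tilde f\oplus(-I))V$ with constant unitary $U,V$, where
$\|\tilde f(y)\|<1$ for all $y$.
\end{lemma}

\begin{proof}
If $x\in\calK(f(y_0))$, then $(f(y_0)x,f(y)x)$ attains its maximal modulus
$\|x\|^2$ at $y_0$. It is therefore constant, which forces $f(y)x=f(y_0)x$.
For the last claim, note that a contraction $c$ maps $\calK(c)^\perp$ into
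$(c\calK(c))^\perp$.
\end{proof}

\begin{lemma}\label{l2.2}
Let $L(\zeta)$ be a matrix with finitely many columns, at most countably many
rows, and entries in $H^\infty(\bbD)$. Then

\noindent (i). $\rank(L(\xi))=\max_{\zeta\in\bbD}\rank(L(\zeta))$ for a.e.\
$\xi\in\bbT$.

\noindent (ii). There are finitely many bounded analytic solutions of
$L(\zeta)x(\zeta)=0$ whose boundary values form a basis of $\ker(L(\xi))$ for
a.e.\ $\xi\in\bbT$.
\end{lemma}

\begin{proof}
Choose a minor of largest order that does not vanish identically. By the
uniqueness theorem of F.~and M.~Riesz its boundary values are nonzero a.e.
This gives (i). Cramer's rule, with denominators cleared, gives (ii).
\end{proof}

\begin{lemma}\label{l2.3}
Let $\phi:\bbD\times\calB_n\to\ol\calB_m$ and $c:\bbD\to\ol\calB_n$ be
analytic. Then for a.e.\ $(U,V)\in U(n)^2$ the limit
$F(\zeta)=\lim_{s\uparrow1}\phi(\zeta,sUc(\zeta)V)$ exists locally uniformly
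on $\bbD$, and $F(\xi)=\phi_\xi(Uc(\xi)V)$ for a.e.\ $\xi\in\bbT$.
\end{lemma}

\begin{proof}
Fix $(U,V)$. The function $f(\zeta,w)=\phi(\zeta,wUc(\zeta)V)$ is bounded and
analytic on $\bbD^2$. Both of its iterated radial limits exist a.e.\ on
$\bbT^2$. By dominated convergence they have the same Fourier coefficients,
so they agree a.e. This is the assertion for the pair $(\eta U,V)$, for a.e.\
$\eta\in\bbT$. Fubini's theorem and the invariance of Haar measure finish the
proof.
\end{proof}

\begin{theorem}[\cite{CL03}, see also \cite{LS04}]\label{t2.4}
Every linear map $M_n(\bbC)\to M_m(\bbC)$ that takes $U(n)$ into $U(m)$ has
the form $b\mapsto U(b^{\oplus p}\oplus(b^t)^{\oplus q})V$, where
$U,V\in U(m)$ and $m=(p+q)n$.
\end{theorem}

\section{Boundary Ranks of Analytic Maps}\label{s3}

Throughout this section $\phi:\calB_n\to\ol\calB_m$ is an arbitrary analytic
map. We construct the sequence $\rho=\rho_\phi$ and derive its properties in
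a series of lemmas. First, set
\begin{equation}\label{3.1}
\rho(0)=\operatorname*{ess\,sup}_{U\in U(n)}\dft(\phi(U)).
\end{equation}
Next fix $1\leq r\leq n$ and let $\calP=\bbC^{n\times r}\times\bbC^{r\times n}$.
For $b\in\calB_n$ and $a=(u,v)\in\calP$ define
\begin{equation}\label{3.2}
\calV(b,a)=\bigcap\big\{\calG(\phi(b+uyv))\,\big|\,
y\in M_r(\bbC),\ b+uyv\in\calB_n\big\}\subseteq\bbC^{2m},
\end{equation}
and let $d$ be the minimum of $\dim\calV(b,a)$.

\begin{lemma}\label{l3.1}
\noindent (i). There is an analytic function $\Delta\not\equiv0$ on
$\calB_n\times\calP$ such that $\dim\calV(b,a)=d$ whenever
$\Delta(b,a)\neq0$.

\noindent (ii). There is a $2m\times d$ matrix $G$ of rational functions on
$M_n(\bbC)\times\calP$, with common denominator $Q$, such that $d$ rows of
$G$ form $I_d$ and
\[
\ran(G(b,a))\subseteq\calV(b,a)\quad\text{whenever }b\in\calB_n
\text{ and }Q(b,a)\neq0.
\]
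\end{lemma}

\begin{proof}
The matrices $y$ in \eqref{3.2} form a convex open set containing $0$. Hence
$\calV(b,a)=\ker(L(b,a))$, where $L$ is obtained by stacking all Taylor
coefficients at $y=0$ of the block row $(\phi(b+uyv),-I_m)$. The entries of
$L$ are polynomials in $a$ with coefficients analytic in $b$. Let $\Delta$ be
a nonzero minor of the maximal order $2m-d$. This proves (i).

Where $\Delta\neq0$, the space $\calV(b,a)$ has a unique basis $G(b,a)$ whose
rows complementary to the columns of $\Delta$ form $I_d$. By Cramer's rule,
$\Delta G$ is polynomial in $a$ and analytic in $b$. Let $\tau(a)$ be the
product of the first column of $u$ and the first row of $v$. The values of
$\tau$ span $M_n(\bbC)$. By \eqref{3.2}, $\calV(b+t\tau(a),a)=\calV(b,a)$ for
small $t$, so $G$ has the same invariance. By Lemma~\ref{lA.1}, $G$ is
rational. Finally, $L\cdot QG=0$ holds on all of $\calB_n\times\calP$ by
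continuity.
\end{proof}

For $\sigma=(U,V,y)\in\Sigma=U(n)^2\times\calB_r$ and $w\in\ol\bbD$, put
\[
b_\sigma(w)=U\diag(y,wI_{n-r})V,
\]
and let $a_\sigma\in\calP$ consist of the first $r$ columns of $U$ and the
first $r$ rows of $V$. For fixed $w\neq0$ the map
$\sigma\mapsto(b_\sigma(w),a_\sigma)$, extended to arbitrary complex matrices
$U,V,y$, is a submersion at $(I_n,I_n,0)$. Indeed, $a_\sigma$ can be varied
freely. With $a_\sigma$ fixed, the variations of $y$, of the last $n-r$
columns of $U$, and of the last $n-r$ rows of $V$ produce all variations of
$b_\sigma(w)$. By the uniqueness principles recalled in Section~\ref{s2},
\begin{equation}\label{3.3}
\Delta(b_\sigma(1/2),a_\sigma)\neq0\ \text{ and }\
Q(b_\sigma(1),a_\sigma)\neq0\quad\text{for a.e. }\sigma\in\Sigma.
\end{equation}
Let $\Sigma_0$ be the dense open set on which both conditions hold, and put
\[
\calL_\sigma=\ran(G(b_\sigma(1),a_\sigma)),\quad\sigma\in\Sigma_0.
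\]
Let $e$ be the largest rank of the form $j_{2m}$ on these spaces. The matrix
$(QG)^*j_{2m}(QG)$, evaluated at $(b_\sigma(1),a_\sigma)$, is real-analytic
on $\Sigma$, so the rank equals $e$ for a.e.\ $\sigma$. We define
\begin{equation}\label{3.4}
\rho(r)=m-d+e,\quad 1\leq r\leq n.
\end{equation}
The next lemma shows in particular that $\rho(r)$ does not depend on the
choices made.

\begin{lemma}\label{l3.2}
Let $c\in\ol\calB_n$ and $\dft(c)=r\geq1$. Then for a.e.\ $(U,V)\in U(n)^2$
the value $\phi(UcV)$ exists and $\dft(\phi(UcV))=\rho(r)$.
\end{lemma}

\begin{proof}
Given $(U,V)$, write $f(y,w)=\phi(U\diag(y,wI_{n-r})V)$ on
$\calB_r\times\bbD$. For any $\sigma=(U,V,y_0)\in\Sigma$,
\begin{equation}\label{3.5}
\calV(b_\sigma(w),a_\sigma)=\bigcap_{y\in\calB_r}\calG(f(y,w)),
\quad w\in\bbD.
\end{equation}
By \eqref{3.3}, for a.e.\ $(U,V)$ this space has dimension $d$ at $w=1/2$. For
such a pair, apply Lemma~\ref{l2.2}\,(i) to the block rows $(f(y,w),-I_m)$,
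with $y$ in a countable dense set. It follows that for a.e.\ $\eta\in\bbT$
the locally uniform limit $f(\cdot,\eta)$ exists and
$\dim\bigcap_y\calG(f(y,\eta))\leq d$. Since $\eta$ can be absorbed in $U$,
both statements hold with $\eta=1$ for a.e.\ $(U,V)$. In that case
\[
f(y,1)=\lim_{s\uparrow1}f(sy,s)=\phi(U\diag(y,I_{n-r})V),\quad y\in\calB_r.
\]

For a.e.\ $(U,V)$ we can also choose $y_0$ so that $\sigma\in\Sigma_0$ and
$j_{2m}$ has rank $e$ on $\calL_\sigma$. Let $w\uparrow1$ in \eqref{3.5} and
use Lemma~\ref{l3.1}\,(ii). This gives
$\calL_\sigma\subseteq\bigcap_y\calG(f(y,1))$, and equality follows by
comparing dimensions. The form $j_{2m}$ is nonnegative on this intersection.
By Lemma~\ref{l2.1} its null vectors are precisely the vectors $(x,f(y,1)x)$
with $x\in\calK(f(y,1))$, for any $y$. Hence $\dim\calK(f(y,1))=d-e$, that
is, $\dft(f(y,1))=\rho(r)$ for all $y\in\calB_r$. By the singular value
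decomposition, $c=U_0\diag(y,I_{n-r})V_0$ with $y\in\calB_r$ and unitary
$U_0,V_0$. The claim now follows from the invariance of Haar measure.
\end{proof}

Along an individual analytic disk one inequality survives. We use two facts
about constructible sets, that is, finite Boolean combinations of complex
algebraic sets: their projections are constructible, and their Euclidean
closures are algebraic (see \cite[Sect.~2C]{Mu76}).

\begin{lemma}\label{l3.3}
Let $b:\bbD\to\calB_n$ be analytic, $f=\phi\circ b$, and $1\leq r\leq n$.
Then $\dft(f(\xi))\leq\rho(r)$ for a.e.\ $\xi\in\bbT$ with
$\dft(b(\xi))\leq r$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the closure of $\{(c,a,\ran(G(c,a)))\,|\,Q(c,a)\neq0\}$ in
the product of $M_n(\bbC)\times\calP$ with the Grassmannian of $d$-planes in
$\bbC^{2m}$. It is an algebraic set. Define
\[
Z=\{(c,c')\in M_n(\bbC)\times M_m(\bbC)\,|\,
\calL\subseteq\calG(c')\text{ whenever }(c,a,\calL)\in\Gamma\}.
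\]
The complement of $Z$ is a projection of a constructible set. Hence there are
finitely many polynomials $R_i$ such that membership in $Z$ depends only on
which of them vanish. By Lemma~\ref{l3.1}\,(ii) and the continuity of $\phi$,
we have $(c,\phi(c))\in Z$ for every $c\in\calB_n$. Each function
$R_i(b(\zeta),f(\zeta))$ lies in $H^\infty(\bbD)$. It either vanishes
identically, or is nonzero off a countable subset of $\bbD$ and a.e.\ on
$\bbT$. Therefore
\begin{equation}\label{3.6}
(b(\xi),f(\xi))\in Z\quad\text{for a.e. }\xi\in\bbT.
\end{equation}

Take such a $\xi$ with $\dft(b(\xi))\leq r$. Then
$b(\xi)=U\diag(y,I_{n-r})V$ with $\|y\|\leq1$. Choose $\sigma_\ell\in\Sigma_0$
tending to $(U,V,y)$. After passing to a subsequence, $\calL_{\sigma_\ell}$
converges to a $d$-plane $\calL$, on which $j_{2m}$ has rank at most $e$. By
\eqref{3.6}, $\calL\subseteq\calG(f(\xi))$. Hence
$\dim\calK(f(\xi))\geq d-e$.
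\end{proof}

\begin{lemma}\label{l3.4}
The sequence $\rho$ is nondecreasing, $\rho(n)=\dft(\phi(0))$, and
\begin{equation}\label{3.7}
\rho(r-1)+\rho(r+1)\leq2\rho(r),\quad 1\leq r\leq n-1.
\end{equation}
Consequently $\rho(r)\geq r\rho(n)/n$, and equality for one $r$ with $0<r<n$
implies equality for all $0\leq r\leq n$.
\end{lemma}

\begin{proof}
Fix $1\leq r\leq n-1$ and put
\[
F(w_1,w_2)=\phi(U\diag(0_{r-1},w_1,w_2,I_{n-r-1})V).
\]
By Lemma~\ref{l2.3} and Fubini's theorem, the following holds for a.e.\
$(U,V,\xi_1,\xi_2)\in U(n)^2\times\bbT^2$. The functions $F(\cdot,0)$,
$F(\cdot,\xi_2)$, and $F(\xi_1,\cdot)$ are analytic on $\bbD$. The first has
the boundary value $F(\xi_1,0)$ at $\xi_1$. The other two have the common
boundary value $F(\xi_1,\xi_2)$, at $\xi_1$ and $\xi_2$ respectively. By
Lemma~\ref{l3.2} we may also assume that
\[
K_1=\calK(F(\xi_1,0))\quad\text{and}\quad K_2=\calK(F(0,\xi_2))
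\]
have dimension $m-\rho(r)$, and that $\dim\calK(F(0,0))=m-\rho(r+1)$.

By Lemma~\ref{l2.1}, $F(\xi_1,\xi_2)$ agrees with $F(\xi_1,0)$ on $K_1$ and
with $F(0,\xi_2)$ on $K_2$. Thus
\[
K_1+K_2\subseteq\calK(F(\xi_1,\xi_2)),\quad K_1\cap K_2\subseteq\ker(L(\xi_1)),
\]
where $L(w)=(F(w,0)-F(0,\xi_2))|_{K_2}$. The function $L$ does not involve
$\xi_1$, and $\ker(L(0))\subseteq\calK(F(0,0))$. So Lemma~\ref{l2.2}\,(i)
gives $\dim(K_1\cap K_2)\leq m-\rho(r+1)$ for a.e.\ $\xi_1$. It follows that
\[
\dft(F(\xi_1,\xi_2))\leq m-\dim(K_1+K_2)\leq2\rho(r)-\rho(r+1)\quad\text{a.e.}
\]
The essential supremum of the left-hand side is $\rho(r-1)$, by
Lemma~\ref{l3.2} or \eqref{3.1}. This proves \eqref{3.7}.

Lemma~\ref{l3.2} gives $\rho(n)=\dft(\phi(0))$, and Lemma~\ref{l2.1} gives
$\rho(n-1)\leq\rho(n)$. With \eqref{3.7} this yields monotonicity. Finally,
$\rho(r)-r\rho(n)/n$ is concave and nonnegative at both endpoints. It is thus
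nonnegative, and it vanishes identically if it has an interior zero.
\end{proof}

It remains to identify the maps for which $\rho$ is linear. We denote by
$e_1,\dots,e_n$ the standard basis of $\bbC^n$, and by $P_j$ the orthogonal
projection onto $\bbC e_j$.

\begin{lemma}\label{l3.5}
Let $n\geq2$, and suppose $\rho(r)=kr$ for $0\leq r\leq n$. Then
\begin{equation}\label{3.8}
\phi(b)=\beta\big[b^{\oplus p}\oplus(b^t)^{\oplus q}\oplus(-I_{m-kn})\big],
\quad p+q=k,\ \ \beta\in U(m,m).
\end{equation}
If, in addition, $\phi(0)=0$, then $\phi$ is linear and takes $U(n)$ into
$U(m)$.
\end{lemma}

\begin{proof}
Split off the constant block as in Lemma~\ref{l2.1}, and apply an element of
$U(kn,kn)$ to the remaining block. Neither operation changes $\rho$. We may
therefore assume $m=kn\geq1$ and $\phi(0)=0$.

Put $F(w)=\phi(U\diag(w)V)$, $w\in\bbD^n$. For $r=1$, \eqref{3.4} gives
$d\geq m-k$. Hence, by \eqref{3.2} with $b=0$, there are $k$-dimensional
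subspaces $K_j\subseteq\bbC^m$ such that $F(w_je_j)$ vanishes on $K_j^\perp$
for all $w_j\in\bbD$.

By Lemma~\ref{l3.2} with $r=n-1$, for a.e.\ $(U,V)$ the space
$\calK(F(\eta e_j))$ has dimension $k$ for each $j$ and a.e.\ $\eta\in\bbT$.
Fix such a pair. The space $\calK(F(\eta e_j))$ is orthogonal to
$\ker(F(\eta e_j))\supseteq K_j^\perp$, so it equals $K_j$. Apply
Lemma~\ref{l2.1} to the boundary function $F|_{w_j=\eta}$ of the remaining
variables. It shows that $(F(w)-F(w_je_j))|_{K_j}$ has zero boundary values
in $w_j$. Thus
\begin{equation}\label{3.9}
F(w)|_{K_j}=F(w_je_j)|_{K_j},\quad w\in\bbD^n.
\end{equation}
In particular $F(w_ie_i)$ vanishes on $K_j$ for $i\neq j$. Letting $w_i$ tend
to $\bbT$, we find $K_j\perp K_i$. Hence $\bbC^m=\bigoplus_jK_j$, and
\eqref{3.9} gives $F(w)=\sum_jF(w_je_j)$.

Let $\phi=\sum_{\ell\geq1}\phi_\ell$ be the expansion in homogeneous
polynomials. We have shown that
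\begin{equation}\label{3.10}
\phi_\ell(U\diag(w)V)=\sum_{j=1}^n\phi_\ell(w_jUP_jV)
\end{equation}
for a.e.\ unitary $U,V$. Both sides are polynomials, so \eqref{3.10} holds for
all $U,V\in M_n(\bbC)$ and $w\in\bbC^n$. Take $w=e_1+e_2$, let the first two
columns of $U$ equal $u$, and let the first two rows of $V$ equal $v$. Then
$2^\ell\phi_\ell(uv)=2\phi_\ell(uv)$. So for $\ell\geq2$ the polynomial
$\phi_\ell$ vanishes on matrices of rank one, and by \eqref{3.10} it vanishes
identically. Thus $\phi$ is linear. Since $\rho(0)=0$, it takes $U(n)$ into
$U(m)$, and Theorem~\ref{t2.4} applies.
\end{proof}

\section{Support Theorems for Nonlinear Transformations}\label{s4}

We now return to the half-plane and extend \cite[Theorem~6.6\,(i), (ii)]{GT00}
to arbitrary analytic maps.

\begin{definition}\label{d4.1}
A {\it Herglotz map} is an analytic map $\Phi:\calH_n\to M_m(\bbC)$ with
$\Im(\Phi)\geq0$. Its Cayley transform $\phi:\calB_n\to\ol\calB_m$ is given by
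$\phi(C[W])=C[\Phi(W)]$, and we put $\rho_\Phi=\rho_\phi$. We call $\Phi$
{\it inner} if $\phi(U)$ is unitary for a.e.\ $U\in U(n)$, that is, if
$\rho_\Phi(0)=0$. We call $\Phi$ {\it standard of order} $k\geq0$ if
\begin{equation}\label{4.1}
\Phi(W)=B\big[W^{\oplus p}\oplus(W^t)^{\oplus q}\oplus0_{m-kn}\big],
\quad p+q=k,\ \ B\in\calA_{2m},
\end{equation}
or equivalently, if $\phi$ has the form \eqref{3.8}.
\end{definition}

The maps \eqref{1.3} are the case $p=1$, $q=0$, $m=n$ of \eqref{4.1}.

\begin{theorem}\label{t4.2}
Let $\Phi:\calH_n\to M_m(\bbC)$ be a Herglotz map and let $M\in\calN_n^+$. Then

\noindent (i). For every $A\in\calA_{2n}$,
\[
N_{\Phi(M_A)}\leq\rho_\Phi(\max\{N_M,1\})\ \text{ a.e. on }\bbR.
\]

\noindent (ii). For a.e.\ $A\in\calA_{2n}$,
\begin{align*}
N_{\Phi(M_A)}&=\rho_\Phi(N_M)&&\text{a.e. on }\{N_M\geq1\},\\
N_{\Phi(M_A)}&\leq\rho_\Phi(0)&&\text{a.e. on }\{N_M=0\}.
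\end{align*}

\noindent (iii). The sequence $\rho_\Phi$ is nondecreasing and concave, and
$\rho_\Phi(n)=\rank(\Im(\Phi(iI_n)))$. Conversely, every nondecreasing
concave sequence $\rho(0),\dots,\rho(n)$ of nonnegative integers belongs to
some Herglotz map on $\calH_n$.

\noindent (iv). Let $0<r<n$. Then $\rho_\Phi(r)\geq r\rho_\Phi(n)/n$, with
equality if and only if $\Phi$ is standard. If $\Phi$ is standard of order
$k$, then $N_{\Phi(M_A)}=kN_M$ a.e.\ for every $A\in\calA_{2n}$.
\end{theorem}

\begin{proof}
(i). Combine \eqref{1.4}, \eqref{2.1}, and Lemma~\ref{l3.3}.

(ii). Let $\calU\subset\calA_{2n}$ be the compact subgroup fixing $iI_n$. It
acts on Cayley transforms by $b\mapsto UbV$. Fix $B\in\calA_{2n}$ and let $b$
correspond to $M_B$. By Lemma~\ref{l2.3}, for a.e.\ $(U,V,\xi)$ the boundary
value of $\phi(Ub(\zeta)V)$ at $\xi$ is $\phi(Ub(\xi)V)$. Fix $\xi$ and put
$r=\dft(b(\xi))$. For a.e.\ $(U,V)$, the defect of $\phi(Ub(\xi)V)$ equals
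$\rho_\Phi(r)$ if $r\geq1$, by Lemma~\ref{l3.2}, and is at most
$\rho_\Phi(0)$ if $r=0$, by \eqref{3.1}. By Fubini's theorem and \eqref{1.4},
the assertion holds for $A=KB$ with a.e.\ $K\in\calU$. Finally, the left Haar
measure of a Borel set $X\subseteq\calA_{2n}$ equals
\begin{equation}\label{4.2}
\int_{\calA_{2n}}dB\int_\calU dK\,\chi_X(KB).
\end{equation}
So the exceptional set has measure zero.

(iii). The first statement is Lemma~\ref{l3.4}. Given $\rho$, set
$\rho(n+1)=\rho(n)$ and $\gamma_j=2\rho(j)-\rho(j-1)-\rho(j+1)\geq0$. Then
$\rho(r)=\rho(0)+\sum_{j=1}^n\gamma_j\min\{j,r\}$. Let $W_{[j]}$ be the upper
left $j\times j$ block of $W$, and define
\[
\Phi(W)=0_1\oplus iI_{\rho(0)}\oplus\bigoplus_{j=1}^n(W_{[j]})^{\oplus\gamma_j}.
\]
On self-adjoint matrices $\Im(\Phi)$ has rank $\rho(0)$, so
$\rho_\Phi(0)=\rho(0)$. For every $M\in\calN_n^+$ we have
$N_{\Phi(M)}\leq\rho(N_M)$, and equality holds for
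$M(z)=zI_n+i\diag(I_r,0)$, which has $N_M=r$. For $r\geq1$, part (ii) now
gives $\rho_\Phi(r)\leq\rho(r)$, and part (i) gives the opposite inequality.

(iv). The inequality and the necessity of \eqref{4.1} follow from
Lemmas~\ref{l3.4} and~\ref{l3.5}. Conversely, a map \eqref{3.8} is continuous
on $\ol\calB_n$ and satisfies $\dft(\phi(c))=k\dft(c)$ there. This gives both
$\rho_\Phi(r)=kr$ and the last assertion.
\end{proof}

\begin{corollary}\label{c4.3}
Let $\Phi$ be a Herglotz map on $\calH_n$.

\noindent (i). The measures of $M$ and $\Phi(M_A)$ have the same minimal
{\it ac} support, for every $M\in\calN_n^+$ and a.e.\ $A\in\calA_{2n}$, if and
only if $\Phi$ is inner and nonconstant.

\noindent (ii). Suppose $n\geq2$ and $\Phi(\calH_n)\subseteq\calH_n$. Then
either $\Phi$ is one of the maps $B[W]$, $B[W^t]$ with $B\in\calA_{2n}$, or
for every $M\in\calN_n^+$ and a.e.\ $A\in\calA_{2n}$,
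\[
N_{\Phi(M_A)}\geq N_M+1\ \text{ a.e. on }\{0<N_M<n\}.
\]
\end{corollary}

\begin{proof}
(i). If $\Phi$ is nonconstant, then $\rho_\Phi(n)\geq1$ by Lemma~\ref{l2.1},
so $\rho_\Phi(r)\geq1$ for $r\geq1$ by Lemma~\ref{l3.4}. Sufficiency thus
follows from Theorem~\ref{t4.2}\,(ii). A constant inner map destroys the
{\it ac} spectrum of $M=iI_n$. If $\Phi$ is not inner, take $M(z)=zI_n$. The
proof of Theorem~\ref{t4.2}\,(ii) shows that for each $B$ the function
$\Phi(M_{KB})$ has {\it ac} spectrum for $K$ in a set of positive measure.
Now use \eqref{4.2}.

(ii). Here $\rho_\Phi(n)=m=n$, so Theorem~\ref{t4.2}\,(ii), (iv) applies.
\end{proof}

\begin{example}\label{e4.4}
Let $\Phi(W)=\ln(W)$. Take $M(z)=zI_n+X+iP_1$, where $X=X^*$ has cyclic vector
$e_1$. Then $W=M(\lambda+i0)$ has no real eigenvalues, $e_1$ is cyclic for
$W$, and
\[
\Im(\ln(W))=\int_{-\infty}^0d\mu\,(\mu-W)^{-1}P_1((\mu-W)^{-1})^*>0.
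\]
By Theorem~\ref{t4.2}\,(i), (iii), $\rho_\Phi(r)=n$ for all $r\geq1$. So for
every $M\in\calN_n^+$ and a.e.\ $A$, the density
$\Xi_A=\pi^{-1}\Im(\ln(M_A(\cdot+i0)))$ in the exponential representation of
$M_A$ is positive definite a.e.\ on $\{N_M\geq1\}$.
\end{example}

\begin{remark}\label{r4.5}
Neither line of Theorem~\ref{t4.2}\,(ii) holds for all $A$ in general. For the
first, take $n=2$, $\Phi(W)=W_{1,1}$, and $M(z)=\diag(z,i)$. Then
$N_M=\rho_\Phi(1)=1$, but $N_{\Phi(M)}=0$.

For the second, let $H_0$ be the free Jacobi matrix on $\ell^2(\bbN)$, and
let $\Pi$ be multiplication by a sequence of zeros and ones that is not
eventually periodic. Put $\Phi(W)=h(W_{1,1},W_{2,2})$ on $\calH_2$, where
\[
h(z_1,z_2)=\big(\delta_1,(H_0-z_1\Pi-z_2(I-\Pi))^{-1}\delta_1\big).
\]
By Remling's theorem \cite[Theorem~1.1]{Re11}, a half-line potential with
finitely many values and nonempty {\it ac} spectrum is eventually periodic.
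Hence $H_0-\mu\Pi$ has no {\it ac} spectrum for $\mu\neq0$. So the
nontangential limits of $h$, which exist a.e.\ on $\bbR^2$ (see
\cite[Ch.~XVII]{Zy59}), are real a.e. If $U=C[X]$ with $X=X^*$, then
\[
C^{-1}[sU]=X+\tfrac i2(1-s)(I_2+X^2)+O((1-s)^2),
\]
and the diagonal entries approach $\bbR$ nontangentially. Thus
$\rho_\Phi(0)=0$. Nevertheless, $\Phi(zI_2)$ has {\it ac} spectrum $[-2,2]$.
In particular, $\max\{N_M,1\}$ cannot be replaced by $N_M$ in
Theorem~\ref{t4.2}\,(i).
\end{remark}

We turn to discrete measures, that is, those whose support has no finite
accumulation point. The passage from rational slices to a rational map in
the next proof follows the classical argument for the polydisk (cf.\
\cite[Ch.~5]{Ru69}).

\begin{theorem}\label{t4.6}
A Herglotz map $\Phi$ takes every $M\in\calN_n^+$ with discrete measure to a
Herglotz matrix with discrete measure if and only if $\Phi$ is rational and
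inner.
\end{theorem}

\begin{proof}
The measure of a Herglotz matrix is discrete exactly when the associated
function $b$ continues analytically across $\bbT\backslash\{1\}$ with unitary
values. Let $\phi$ be rational and inner, and let $b:\bbD\to\calB_n$ have this
property. The reduced denominators of $\phi$ have no zeros in $\calB_n$. So
$\phi\circ b$ is meromorphic near $\bbT\backslash\{1\}$, and it is unitary at
the points of this arc where no denominator vanishes. The remaining points
are isolated, and they are removable by boundedness.

Conversely, apply the hypothesis to $b(\zeta)=\pm\zeta U$, $U\in U(n)$. Then
$\phi(\zeta U)$ is analytic and unitary on all of $\bbT$. Hence $\phi$ is
inner, and by reflection $\phi(\zeta U)$ is rational in $\zeta$. Let
$f=\sum_\ell f_\ell$ be the homogeneous expansion of an entry of $\phi$. For
some $\nu$ the system
\[
\sum_{j=0}^\nu\kappa_jf_{\ell-j}(U)=0,\quad\ell>\nu,
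\]
then has a nonzero solution for all $U$ in a set of positive measure. Its
maximal minors are polynomials in $U$, so they vanish identically. The system
thus has a nonzero solution in polynomials $\kappa_j(b)$. This means that
$f(\zeta b)\sum_j\kappa_j(b)\zeta^j$ is a polynomial in $(\zeta,b)$, and so
$f$ is rational.
\end{proof}

\section{Transformations Preserving Spectral Multiplicities}\label{s5}

In this section the transformation may depend on $z$, and it need not act
pointwise.

\begin{definition}\label{d5.1}
A map $T:\calN_n^+\to\calN_m$ is an {\it analytic transformation} if it is
continuous with respect to locally uniform convergence and takes analytic
families to analytic families. The latter means that
$(z,y)\mapsto T(\Psi(\cdot,y))(z)$ is analytic whenever
$\Psi:\bbC_+\times D\to\calH_n$ is analytic, with $D$ a domain in some
$\bbC^\nu$.
\end{definition}

Besides the pointwise maps $\Phi(z,M(z))$, this class contains, for instance,
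$M(z)+M(i)$, $\int_0^1dx\,M(z+x)$, and $M(\tr(M(z)))$. A function is of
bounded type if its entries are quotients of bounded analytic functions.

\begin{theorem}\label{t5.2}
Let $n\geq2$ and $k\in\bbN$, and let $T:\calN_n^+\to\calN_m$ be an analytic
transformation. The following are equivalent.

\noindent (i). $N_{T(M)}=kN_M$ a.e.\ for every $M\in\calN_n^+$.

\noindent (ii). For every $M\in\calN_n^+$, one has $N_{T(M)}=kn$ a.e.\ on
$\{N_M=n\}$ and $N_{T(M)}\leq k(n-1)$ a.e.\ on $\{N_M=n-1\}$.

\noindent (iii). There is an analytic map $\Phi$ on $\bbC_+\times\calH_n$ such
that $T(M)(z)=\Phi(z,M(z))$ for all $M$ and $z$, and $\Phi(\lambda+i0,\cdot)$
is standard of order $k$ for a.e.\ $\lambda\in\bbR$.

If $m=n$ and $k=1$, they are also equivalent to the following.

\noindent (iv). There is an analytic function $A:\bbC_+\to M_{2n}(\bbC)$ of
bounded type, with $A(\lambda+i0)\in\calA_{2n}$ a.e., such that one of the two
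formulas \eqref{1.7} holds for all $M$ and all $z$ with $\det(A(z))\neq0$.
\end{theorem}

\begin{proof}
We pass to Cayley transforms, so that $T$ acts on analytic functions
$b:\bbD\to\calB_n$. Put $\phi(\zeta,y)=T(y)(\zeta)$ for constant
$y\in\calB_n$. This is the Cayley transform of $\Phi(z,W)=T(W)(z)$. For a.e.\
$\xi$ the matrix $\phi_\xi(0)$ does not have the eigenvalue $1$, and by
Lemma~\ref{l2.1} neither does any $\phi_\xi(y)$. So for a.e.\ $\lambda$,
$\Phi(\lambda+i0,\cdot)$ exists and is a Herglotz map with Cayley transform
$\phi_\xi$.

Clearly (i) implies (ii). We prove that (ii) implies (iii) in three steps.

{\it Step 1.} Let $g:\bbD\to\bbD$ be analytic and put
$\psi(\zeta,y)=T(gy)(\zeta)$, $y\in\calB_n$. We claim that
\begin{equation}\label{5.1}
\rho_{\psi_\xi}(r)=kr,\quad0\leq r\leq n,\quad
\text{for a.e. }\xi\text{ with }|g(\xi)|=1.
\end{equation}
First, $\rho_{\psi_\xi}(n)=\dft(T(0)(\xi))=kn$ by (ii). Next, the continuity
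of $T$ gives $\lim_{s\uparrow1}\psi(\zeta,sUP_1V)=T(gUP_1V)(\zeta)$. By
Lemma~\ref{l2.3},
\[
\psi_\xi(UP_1V)=T(gUP_1V)(\xi)\quad\text{for a.e. }(U,V,\xi).
\]
By (ii), the right-hand side has defect at most $k(n-1)$ a.e.\ on
$\{|g|=1\}$. Fubini's theorem and Lemma~\ref{l3.2} give
$\rho_{\psi_\xi}(n-1)\leq k(n-1)$ for a.e.\ such $\xi$. Now \eqref{5.1}
follows from Lemma~\ref{l3.4}.

For $g(\zeta)=\zeta$ we shall use \eqref{5.1} to identify $\phi_\xi$. Other
choices of $g$ will show that $T$ acts pointwise.

{\it Step 2.} For a.e.\ $\xi$ choose unitary $U_\xi,V_\xi$ with
$T(0)(\xi)\in U_\xi(\calB_{kn}\oplus(-I))V_\xi$. Let $\{b_w\}$ be an analytic
family over a domain, containing the zero function. By Lemma~\ref{l2.1}, for
a.e.\ $\xi$ and all $w$,
\[
T(b_w)(\xi)=U_\xi(T_\xi(b_w)\oplus(-I))V_\xi,
\]
where $T_\xi(b_w)\in\calB_{kn}$ is analytic in $w$. In particular, $T_\xi(b)$
is defined a.e.\ whenever $\|b\|_\infty<1$.

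For $c,c'$ in a matrix ball put $\delta(c,c')=\|\beta[c']\|$, where
$\beta[c]=0$. This does not depend on the choice of $\beta$, is continuous,
and vanishes only if $c=c'$. We claim that
\begin{equation}\label{5.2}
\delta(T_\xi(0),T_\xi(b))^2\leq2\|b(\xi)\|\quad\text{for a.e. }\xi,
\quad\text{if }\|b\|_\infty\leq1/4.
\end{equation}

Let $0<\varepsilon<1$ and $E=\{\xi\in\bbT\,|\,\|b(\xi)\|<\varepsilon/2\}$. Let
$g$ be $\zeta$ times the outer function with modulus $1$ on $E$ and $1/2$ off
$E$. The functions
\[
b_w=(1-\varepsilon)w_1gI_n+2w_2b,\quad w\in\bbD^2,
\]
satisfy $\|b_w\|_\infty\leq\max\{|w_1|,|w_2|\}$, as one checks separately on
$E$ and off $E$. Choose $\beta_\xi$ with $\beta_\xi[T_\xi(0)]=0$, and put
\[
F(w)=\beta_\xi[T_\xi(b_w)]=\sum_{i,j\geq0}F_{i,j}w_1^iw_2^j.
\]
This function is contractive on $\bbD^2$, and $F_{0,0}=0$. By \eqref{5.1} and
Lemma~\ref{l3.5}, for a.e.\ $\xi\in E$ the map $y\mapsto\beta_\xi[T_\xi(gy)]$
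is linear and takes $I_n$ to a unitary matrix. So $F_{1,0}$ is
$1-\varepsilon$ times a unitary matrix. For a unit vector $x$, Parseval's
identity gives
\[
\sum_{j\geq1}\|F_{0,j}x\|^2\leq1-(1-\varepsilon)^2\leq2\varepsilon.
\]
By the Cauchy--Schwarz inequality,
\[
\delta(T_\xi(0),T_\xi(b))^2=\|F(0,1/2)\|^2\leq2\varepsilon/3
\quad\text{a.e. on }E.
\]
Letting $\varepsilon$ run through the rationals, we obtain \eqref{5.2}.

{\it Step 3.} Choose $0<\varepsilon_0<1$ such that $\delta(c,c')\leq1/4$
whenever $c,c'\in\calB_n$ have norm less than $\varepsilon_0$. Let
$\|b\|_\infty<\varepsilon_0$ and $\|y\|<\varepsilon_0$, and take
$\beta\in U(n,n)$ with $\beta[y]=0$. The transformation
$\tilde b\mapsto T(\beta^{-1}[\tilde b])$ is analytic and satisfies (ii), and
the same $U_\xi,V_\xi$ serve for it. Applying \eqref{5.2} to this
transformation and to $\beta[b]$ gives
\[
\delta(T_\xi(y),T_\xi(b))^2\leq2\delta(y,b(\xi))\quad\text{for a.e. }\xi.
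\]
Outside one null set this holds for a countable dense set of $y$. Letting
$y\to b(\xi)$, we get $T(b)(\xi)=\phi_\xi(b(\xi))$ a.e. The two sides are
boundary values of bounded analytic functions, so
\begin{equation}\label{5.3}
T(b)(\zeta)=\phi(\zeta,b(\zeta)),\quad\zeta\in\bbD.
\end{equation}
Now let $b:\bbD\to\calB_n$ be any analytic function. Then \eqref{5.3} holds
for $wb$ with $|w|$ small. It extends to $|w|<1$ by analyticity, and to $w=1$
by continuity. Finally, for $g(\zeta)=\zeta$ we now have
$\psi_\xi(y)=\phi_\xi(\xi y)$. By \eqref{5.1} and Lemma~\ref{l3.5},
$\phi_\xi$ has the form \eqref{3.8} for a.e.\ $\xi$. This proves (iii).

Next assume (iii). Consider the affine maps $\ell:M_n(\bbC)\to\bbC^{2m}$ that
satisfy
\begin{equation}\label{5.4}
\ell(y)\in\calG(\phi(\zeta,y))\quad\text{for all }y\in\calB_n.
\end{equation}
A countable dense set of $y$ suffices here, so \eqref{5.4} is a linear system
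for $\ell$ of the type in Lemma~\ref{l2.2}. Take the solutions provided by
part (ii) of that lemma, substitute $y=b(\zeta)$, and pass to the boundary.
For a.e.\ $\xi$ we obtain $\ell(b(\xi))\in\calG(T(b)(\xi))$ for every
solution $\ell$ of the system at $\xi$. Write $\phi_\xi(y)=\beta[S(y)]$, where
$S(y)$ is the direct sum in \eqref{3.8}. For each $x\in\bbC^m$ the map
$\ell(y)=\beta\,(x,S(y)x)$ is such a solution. Hence
$T(b)(\xi)=\beta[S(b(\xi))]$, and this matrix has defect $k\dft(b(\xi))$.
This proves (i).

Finally let $m=n$ and $k=1$. Condition (iv) implies (i) on passing to boundary
values in \eqref{1.7}. Assume (iii). For a.e.\ $\xi$, $\phi_\xi(y)$ equals
$\beta_\xi[y]$ or $\beta_\xi[y^t]$ with $\beta_\xi\in U(n,n)$. After composing
$T$ with transposition if necessary, the first case occurs on a set of
positive measure. Consider the linear system
\begin{equation}\label{5.5}
\alpha\,\calG(y)\subseteq\calG(\phi(\zeta,y))\quad\text{for all }y\in\calB_n,
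\end{equation}
for $\alpha\in M_{2n}(\bbC)$. At $\xi\in\bbT$, and in terms of
$\gamma=\beta_\xi^{-1}\alpha$, it reads
\[
\tilde y(\gamma_{1,1}+\gamma_{1,2}y)=\gamma_{2,1}+\gamma_{2,2}y,
\]
where $\tilde y=y$ in the first case and $\tilde y=y^t$ in the second.
Comparing degrees and setting $y=I_n$ gives $\gamma_{1,2}=\gamma_{2,1}=0$,
$\gamma_{1,1}=\gamma_{2,2}$, and $\tilde y\gamma_{1,1}=\gamma_{1,1}y$ for all
$y$. In the first case the solutions are the scalar matrices $\gamma$. In the
second case $\gamma_{1,1}(y_1y_2-y_2y_1)=0$ for all $y_1,y_2$, and so
$\gamma=0$ because $n\geq2$.

By Lemma~\ref{l2.2} the first case therefore holds a.e., and \eqref{5.5} has a
bounded analytic solution $\alpha(\zeta)$ such that $\alpha(\xi)$ is a nonzero
multiple of $\beta_\xi$ a.e. Divide $\alpha$ by the outer function with
modulus $|\det(\alpha(\xi))|^{1/(2n)}$. Then $\alpha(\xi)\in U(n,n)$ a.e., and
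by \eqref{5.3} and \eqref{5.5} the function $A=C^{-1}\alpha C$ satisfies (iv).
\end{proof}

\begin{remark}\label{r5.3}
For $m=n$ and $k=1$, condition (ii) holds as soon as $T$ preserves the set
$\{N_M=n\}$ up to null sets. Thus invariance of this one set already forces
\eqref{1.7}, and with it the invariance of all sets $\{N_M=r\}$.
\end{remark}

\begin{remark}\label{r5.4}
Analyticity and $n\geq2$ are both needed in Theorem~\ref{t5.2}. The continuous
map $T(M)=M+\Re(M(i))$ preserves $N_M$ but is not of the form \eqref{1.7}. The
same is true, for $n=1$, of the analytic transformation $T(M)=M-M^{-1}$. We do
not know whether an analytic transformation that preserves only the support
$\{N_M\geq1\}$ must act pointwise, even for $n=1$.
\end{remark}

\appendix

\section{A Rationality Criterion}\label{A}

We prove the lemma used in Section~\ref{s3}. It rests on the theorem of
Hurwitz that a function which is analytic on a polydisk, and rational in each
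variable separately, is rational (see \cite[Ch.~IX]{BM48}).

\begin{lemma}\label{lA.1}
Let $D\subseteq\bbC^\mu$ be a domain, and let $\tau:\bbC^\nu\to\bbC^\mu$ be a
polynomial map whose values span $\bbC^\mu$. Let $g=R/\Delta$, where $R(b,a)$
and $\Delta(b,a)\not\equiv0$ are polynomials in $a\in\bbC^\nu$ with
coefficients analytic in $b\in D$. Suppose that
\begin{equation}\label{A.1}
\frac{d}{dt}\,g(b+t\tau(a),a)\Big|_{t=0}=0\quad\text{whenever }
\Delta(b,a)\neq0.
\end{equation}
Then $g$ is a rational function of $(b,a)$.
\end{lemma}

\begin{proof}
Suppose $\Delta(b,a_0)\neq0$ and $\Delta(b,a_1)\neq0$. We first show that
$g(b+t\tau(a_0),a_1)$ is rational in $t$. Put $a_s=a_0+s(a_1-a_0)$ and
\[
h(t,s)=g(b+t\tau(a_0),a_s)=\tilde R(t,s)/\tilde\Delta(t,s).
\]
Here $\tilde R$ and $\tilde\Delta$ are polynomials in $s$, of degree at most
$N$ say, with coefficients analytic near $t=0$. By \eqref{A.1}, for $(t,s)$
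near $(0,0)$,
\[
h(t,s)=g\big(b+t(\tau(a_0)-\tau(a_s)),a_s\big).
\]
Since $\tau(a_0)-\tau(a_s)$ is divisible by $s$, the right-hand side is a
convergent power series in $ts$ and $s$. Thus $h(t,s)=\sum_\ell c_\ell(t)s^\ell$
with polynomials $c_\ell$.

The linear system $\sum_{j=0}^N\kappa_jc_{\ell-j}(t)=0$, $\ell>N$, has a
nonzero solution over the field of meromorphic germs at $t=0$, given by the
coefficients of $\tilde\Delta$. So its maximal minors vanish, and it has a
nonzero solution over $\bbC(t)$. Hence $h=h_1/h_2$ with coprime
$h_1,h_2\in\bbC[t,s]$. The identity $h_1\tilde\Delta=h_2\tilde R$ is
polynomial in $s$, so it holds at $s=1$ for small $t$. If $h_2(\cdot,1)$
vanished identically, so would $h_1(\cdot,1)$, because
$\tilde\Delta(0,1)\neq0$. This contradicts coprimality. Therefore $h(\cdot,1)$
is rational.

Now choose $b_*$ with $\Delta(b_*,\cdot)\not\equiv0$. The set
$\{a\,|\,\Delta(b_*,a)\neq0\}$ is dense, so it contains points
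$a^{(1)},\dots,a^{(\mu)}$ for which the vectors $\tau(a^{(j)})$ form a basis
of $\bbC^\mu$. Use this basis for the coordinates of $b$. On a small polydisk
about $(b_*,a^{(1)})$, neither $\Delta(b,a)$ nor any $\Delta(b,a^{(j)})$
vanishes. There $g$ is analytic and rational in each coordinate of $a$, and by
the above it is rational in each coordinate of $b$. Hurwitz's theorem
completes the proof.
\end{proof}

\end{document}
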